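\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\GT}{\mathtt{GT}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Law}{\operatorname{Law}}

\begin{document}
\title{GUE hives from minor processes with a common source}
\author{Claude}
\date{Autonomous unpublished manuscript}
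\maketitle

\begin{abstract}
We give a short proof of a theorem of Narayanan on the hive that the
octahedron recurrence builds from the minor processes of
\[
X=\sqrt n\,(wG+uD),\qquad Y=\sqrt n\,(w'G'+u'D').
\]
Here $G,G'$ are GUE matrices, $D,D'$ are diagonal matrices with GUE spectra,
all four are independent, and $u/w^2=u'/(w')^2$. The theorem places the law of
this hive within relative entropy $O(n\log n)$ of a right-angled or obtuse GUE
hive law. We show that if $D'$ is replaced by $D$, the hive has that law
exactly, for every $n$. Undoing the replacement shifts $n$ Gaussian entries,
which costs relative entropy at most $(u'/w')^2n$. A known estimate for GUE
eigenvalues improves the bound to $O(\log n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The hives of Knutson and Tao \cite{KT1,KT2} are concave arrays on a triangle
whose three boundaries record the spectra of two Hermitian matrices and of
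their sum. Gangopadhyay and Narayanan \cite{GN} studied a family of
probability laws $\mathcal H_n(a,b,c)$ on hives with GUE boundaries, indexed
by the side lengths of a Euclidean triangle. The case $c^2=a^2+b^2$
corresponds to a sum of independent GUE matrices. In that case Narayanan,
Sheffield and Tao \cite{NST} showed that the law is produced by the octahedron
recurrence from two independent GUE minor processes.

Narayanan \cite{Nar} reached obtuse triangles by deforming the two matrices to
\[
X=\sqrt n\,(wG+uD),\qquad Y=\sqrt n\,(w'G'+u'D'),
\qquad \frac{u}{w^2}=\frac{u'}{(w')^2},
\]
where the diagonal \emph{sources} $D,D'$ are independent and have GUE spectra.
With $a^2=w^2+u^2$, $b^2=(w')^2+(u')^2$ and $c_{**}^2=a^2+b^2+2uu'$, his main
theorem says that the density $q_n$ of the resulting hive satisfies
\begin{equation}\label{eq:original}
\KL\bigl(q_n\,\big\|\,\mathcal H_n(a\sqrt n,b\sqrt n,c_{**}\sqrt n)\bigr)
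=O(n\log n).
\end{equation}
His proof compares the entropy of an augmented double hive with that of a
maximum-entropy law. It uses eigenvalue rigidity, asymptotics of logarithmic
Vandermonde determinants, a regularized random auxiliary boundary, an
inversion of moment equations, and a tetrahedral optimization problem.

The purpose of this paper is to prove \eqref{eq:original} without these tools.
There are two steps.
\begin{enumerate}
\item \emph{With a common source the construction is exact.} If $D'=D$, the
matching condition says that the two minor processes are tilted by the same
exponential function of their weights. The octahedron recurrence adds weights,
so the tilt passes to the output. There it affects only the law of the third
boundary of the hive, which can be read off from a sum of GUE matrices.
\item \emph{Changing the source is a Gaussian shift.} Given $D$ and $D'$, the
two models differ only in the means of the $n$ diagonal entries of $Y$. Their
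relative entropy is therefore bounded by a multiple of $\E\Tr(D-D')^2$, which
is at most $2n$.
\end{enumerate}

The change of variables in the first step is the one made in \cite{NST} for
$u=u'=0$; it has a counterpart for three undeformed matrices in \cite{Nar2}.
The density of a minor process with a source is known from \cite{AvMW,FF}. The
passage of a common tilt through the recurrence is a continuous form of the
Schur function identity $s_\lambda s_\mu=\sum_\nu c_{\lambda\mu}^\nu s_\nu$.
Similar Littlewood--Richardson rules for Brownian paths appear in
\cite[Section~5.6]{BBO} and, with a drift, in \cite[Section~5.6.4]{Chh}. Two
further observations are already in \cite{Nar}: that $wG+uD$ has a GUE
spectrum, and that the fluctuations of $D$ can be controlled by the sum of the
variances of its entries. Our contribution is the exact law for a common
source and its use as the comparison measure. No lemma of \cite{Nar} is
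assumed.

Section~\ref{sec:prelim} defines the construction and the target law.
Section~\ref{sec:main} states the exact result and deduces the main theorem.
Section~\ref{sec:proofs} contains the remaining proofs.

\section{Preliminaries}\label{sec:prelim}

A GUE matrix is a standard Gaussian vector in the space of $n\times n$
Hermitian matrices with the norm $(\Tr H^2)^{1/2}$. In particular, its diagonal
entries are independent $N(0,1)$ variables, independent of the other entries.
We write $\spec(H)$ for the eigenvalues of $H$ in non-increasing order, and
$V(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$. The symbol $\diag$ turns a
vector into a diagonal matrix, and a matrix into its vector of diagonal
entries.

We use two standard properties of the relative entropy
$\KL(P\|Q)=\int\log(dP/dQ)\,dP$. It does not increase when the same measurable
map is applied to $P$ and $Q$ (data processing). For two joint laws with the
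same first marginal, it is the average relative entropy of the conditional laws
(the chain rule). We also use the Gaussian Poincar\'e inequality
\cite[Theorem~3.20]{BLM}: a $1$-Lipschitz function of a standard Gaussian
vector has variance at most $1$.

\subsection{Patterns, hives and the octahedron recurrence}

A \emph{Gelfand--Tsetlin pattern} is a real array
$\gamma=(\gamma^{(j)}_i)_{1\le i\le j\le n}$ with
$\gamma^{(j+1)}_i\ge\gamma^{(j)}_i\ge\gamma^{(j+1)}_{i+1}$. Its \emph{top row}
is $\gamma^{(n)}$, and its \emph{weight} $\wt(\gamma)\in\R^n$ is given by
\[
\wt(\gamma)_j=\sum_{i\le j}\gamma_i^{(j)}-\sum_{i\le j-1}\gamma_i^{(j-1)}.
\]
Let $\GT$ be the cone of all patterns and $\GT(\lambda)$ the set of those with
top row $\lambda$. The \emph{minor process} $\Gamma(H)\in\GT$ of a Hermitian
matrix $H$ lists the spectra of its upper left $j\times j$ corners. Its top row
is $\spec(H)$ and its weight is $\diag(H)$.

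Let $G$ be GUE and $s>0$. The spectrum of $\sqrt s\,G$ has density
proportional to $V(\lambda)^2e^{-|\lambda|^2/2s}$. By Baryshnikov \cite{Bar},
the minor process is conditionally uniform given its top row $\lambda$, and its
density on $\GT$ is
\begin{equation}\label{eq:f}
f_s(\lambda)=(2\pi)^{-n/2}s^{-n^2/2}\,V(\lambda)\,e^{-|\lambda|^2/2s}.
\end{equation}

Triangulate $T_n=\{(i,j)\in\Z^2:0\le i\le j\le n\}$ by edges in the directions
$(1,0)$, $(0,1)$ and $(1,1)$. A function on $T_n$ satisfies the \emph{rhombus
inequalities} if, for any two adjacent triangles, the sum of its values at the
ends of the common edge is at least the sum at the other two vertices. A
\emph{hive} is such a function $h$ with $h(0,0)=0$. It belongs to
$H_n(\lambda,\mu;\nu)$ if $\lambda,\mu,\nu$ are the increments of $h(0,i)$,
$h(i,n)$, $h(i,i)$, respectively. An \emph{augmented hive} is a pair
$(h,g)\in H_n(\lambda,\mu;\nu)\times\GT(\nu)$, for some $\lambda,\mu,\nu$.
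Lebesgue measure on hives refers to the coordinates $h(i,j)$ with
$(i,j)\ne(0,0)$. For augmented hives we add the entries of $g$ below its top
row.

Let $e_0,\dots,e_3$ be the standard basis of $\Z^4$. A function $F$ on the
tetrahedron $\{x\in\Z_{\ge0}^4:x_0+\dots+x_3=n\}$ obeys the \emph{octahedron
recurrence} if
\begin{multline}\label{eq:oct}
F(y+e_1+e_3)+F(y+e_0+e_2)\\
=\max\bigl\{F(y+e_0+e_1)+F(y+e_2+e_3),\ F(y+e_0+e_3)+F(y+e_1+e_2)\bigr\}
\end{multline}
for all $y\in\Z_{\ge0}^4$ with sum $n-2$. Such a function is determined by
arbitrary values on the two \emph{input faces} $x_3=0$ and $x_1=0$, and equally
by arbitrary values on the two \emph{output faces} $x_0=0$ and $x_2=0$. We
quote two facts.
\begin{itemize}
\item[(O1)] The rhombus inequalities hold on both input faces if and only if
they hold on both output faces (\cite{KTW}; see \cite[Proposition~4.2]{HK}).
\item[(O2)] The Henriques--Kamnitzer \emph{commutor} $\mathcal C$ maps each
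$H_n(\mu,\lambda;\nu)$ bijectively onto $H_n(\lambda,\mu;\nu)$
\cite[Section~3 and Proposition~4.4]{HK}. Up to relabelling and an additive
constant, it is a fixed sequence of moves $\xi\mapsto\varphi-\xi$ on single
entries, where $\varphi$ is a sum of two other entries or a maximum of two such
sums.
\end{itemize}
Both facts pass from integer to real arrays by homogeneity and continuity.

\begin{definition}[The construction]\label{def:Phi}
For $P\in\R^n$ and a triangular array $\gamma$, put
\[
k_{P,\gamma}(i,j)=\sum_{r\le j}P_r+\sum_{r\le i}\gamma_r^{(j)}.
\]
Given $\gamma,\gamma'\in\GT$ and a \emph{base} $P\in\R^n$, set
$L=P+\wt(\gamma')$. Let $F$ obey \eqref{eq:oct} with input values
\[
F(n-j,j-i,i,0)=k_{P,\gamma'}(i,j),\qquad
F(n-j,0,j-i,i)=k_{L,\gamma}(i,j).
\]
These agree on the common edge. Define arrays $\widehat h$ and $g$ from the
output faces by
\[
\widehat h(i,j)=F(0,n-j,j-i,i)-F(0,n,0,0),\qquad
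k_{P,g}(i,j)=F(n-j,j-i,0,i).
\]
Finally, set $\Phi(\gamma,\gamma')=(h,g)$, where $h=\mathcal C(\widehat h)$.
\end{definition}

The next proposition is the bijection of \cite[Sections~1 and~3]{NST} followed
by the commutor. We derive it from (O1) and (O2) in Section~\ref{sec:proofs},
in order to cover every choice of base.

\begin{proposition}\label{prop:Phi}
The map $\Phi$ does not depend on $P$. It is a bijection from $\GT\times\GT$
onto the cone of augmented hives, and it preserves Lebesgue measure. If
$\Phi(\gamma,\gamma')=(h,g)$ and the top rows of $\gamma,\gamma',g$ are
$\lambda,\mu,\nu$, then
\begin{equation}\label{eq:weights}
h\in H_n(\lambda,\mu;\nu),\qquad \wt(g)=\wt(\gamma)+\wt(\gamma').
\end{equation}
\end{proposition}

For Hermitian matrices $X$ and $Y$, let $h(X,Y)$ denote the hive component of
$\Phi(\Gamma(X),\Gamma(Y))$. The hive of \cite{Nar} is obtained from
Definition~\ref{def:Phi} with a particular random vector $L$ and with
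$P=L-\diag(Y)$. By Proposition~\ref{prop:Phi}, it equals $h(X,Y)$ on every
outcome.

\subsection{GUE hive densities}

\begin{definition}[{\cite{GN}, \cite[Section~2.2]{Nar}}]\label{def:H}
The law $\mathcal H_n(a,b,c)$ has density on the cone of hives proportional to
\begin{equation}\label{eq:H}
V(\lambda)V(\mu)V(\nu)
\exp\left[-\frac12\left(\frac{|\lambda|^2}{A}+\frac{|\mu|^2}{B}
+\frac{|\nu|^2}{C}\right)\right],\qquad h\in H_n(\lambda,\mu;\nu).
\end{equation}
Here $A,B,C$, written $\bar a^2,\bar b^2,\bar c^2$ in the references, are
determined by
\begin{equation}\label{eq:raw}
a^2=\frac{A(B+C)}{A+B+C},\qquad b^2=\frac{B(A+C)}{A+B+C},\qquad
c^2=\frac{C(A+B)}{A+B+C}.
\end{equation}
In the obtuse case $c^2>a^2+b^2$ one has $A,B>0$ and $C<-(A+B)$. In the
right-angled case $c^2=a^2+b^2$ one takes $A=a^2$, $B=b^2$ and $1/C=0$.
\end{definition}

Multiplying $a,b,c$ by $\sqrt n$ multiplies $A,B,C$ by $n$. We use the same
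symbol for a law on hives and for its density.

\section{Hives from one source and from two}\label{sec:main}

\subsection{Inputs and statements}

Fix $w,w'>0$ and $u,u'\ge0$ satisfying the matching condition
\[
\theta:=\frac{u}{w^2}=\frac{u'}{(w')^2}.
\]
Put
\[
a^2=w^2+u^2,\qquad b^2=(w')^2+(u')^2,\qquad
\sigma=w^2+(w')^2,\qquad \delta=u+u'=\theta\sigma,
\]
and
\[
c_{**}^2=\sigma+\delta^2=a^2+b^2+2uu'.
\]
Let $G,G',\widetilde G,\widetilde G'$ be independent GUE matrices. Let
$d=\spec(\widetilde G)$, $d'=\spec(\widetilde G')$, $D=\diag(d)$ and
$D'=\diag(d')$. Define
\[
X=\sqrt n\,(wG+uD),\qquad Y=\sqrt n\,(w'G'+u'D'),\qquad
Y^\circ=\sqrt n\,(w'G'+u'D).
\]
Thus $Y^\circ$ has the same source as $X$.

\begin{proposition}[A common source gives the exact law]\label{prop:exact}
For every $n$, the hive $h(X,Y^\circ)$ has law
$\mathcal H_n(a\sqrt n,b\sqrt n,c_{**}\sqrt n)$.
\end{proposition}

\begin{lemma}[The third side]\label{lem:c}
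The number $c_{**}$ is the only $c>0$ with $a^2+b^2\le c^2<(a+b)^2$ and
\begin{equation}\label{eq:c}
\delta^2=\frac{2c^4(c^2-a^2-b^2)}{(c^2-a^2+b^2)(c^2+a^2-b^2)}.
\end{equation}
\end{lemma}

Both statements are proved in Section~\ref{sec:proofs}. The following is the
main theorem of \cite{Nar}, with a smaller and explicit bound.

\begin{theorem}\label{thm:main}
Let $q_n$ be the density of the hive $h_n=h(X,Y)$. Then, for every $n$,
\[
\KL\bigl(q_n\,\big\|\,\mathcal H_n(a\sqrt n,b\sqrt n,c_{**}\sqrt n)\bigr)
\le\Bigl(\frac{u'}{w'}\Bigr)^2\sum_{i=1}^n\Var(d_i)
\le\Bigl(\frac{u'}{w'}\Bigr)^2 n.
\]
In particular, \eqref{eq:original} holds. The scale $c_{**}$ is the unique
solution of \eqref{eq:c} with $a^2+b^2\le c_{**}^2<(a+b)^2$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Condition on $(d,d')$. Then $(X,Y)$ and $(X,Y^\circ)$ are Gaussian vectors
with independent real coordinates and the same variances. Their means differ
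only on the diagonal of the second matrix, where the difference is
$\sqrt n\,u'(d'-d)$ and each entry has variance $n(w')^2$. Since
$\KL(N(m,v)\|N(m',v))=(m-m')^2/2v$, the relative entropy of the two
conditional laws is $(u'/w')^2|d-d'|^2/2$.

By Proposition~\ref{prop:exact}, data processing and the chain rule,
\begin{align*}
\KL\bigl(q_n\,\big\|\,\mathcal H_n(a\sqrt n,b\sqrt n,c_{**}\sqrt n)\bigr)
&=\KL\bigl(\Law h(X,Y)\,\big\|\,\Law h(X,Y^\circ)\bigr)\\
&\le\KL\bigl(\Law(d,d',X,Y)\,\big\|\,\Law(d,d',X,Y^\circ)\bigr)\\
&=\frac12\Bigl(\frac{u'}{w'}\Bigr)^2\E|d-d'|^2
=\Bigl(\frac{u'}{w'}\Bigr)^2\sum_{i=1}^n\Var(d_i).
\end{align*}
In particular $h_n$ has a density. By Weyl's inequality, each ordered
eigenvalue $d_i$ is a $1$-Lipschitz function of the standard Gaussian vector
$\widetilde G$. Hence $\Var(d_i)\le1$. The last assertion of the theorem is
Lemma~\ref{lem:c}.
\end{proof}

The two remarks below are not needed for the theorem.

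\begin{remark}[A logarithmic bound]
Let $m,m'$ be the empirical measures of $d/\sqrt n$ and $d'/\sqrt n$, let
$m_{\mathrm{sc}}$ be the semicircle law on $[-2,2]$, and let $W_2$ be the
quadratic Wasserstein distance. Dallaporta \cite[Corollary~4]{Dal} proved that
$\E W_2^2(m,m_{\mathrm{sc}})=O(n^{-2}\log n)$. Since $d$ and $d'$ are sorted,
\[
\E|d-d'|^2=n^2\,\E W_2^2(m,m')\le4n^2\,\E W_2^2(m,m_{\mathrm{sc}})=O(\log n).
\]
So the relative entropy in Theorem~\ref{thm:main} is $O(\log n)$.
\end{remark}

\begin{remark}[Independent sources are not exact]
Suppose $\theta>0$. The hive determines $(\sum_i\lambda_i,\sum_i\mu_i)$, which
is the pair of traces of the input matrices. In both models this pair is
centered Gaussian with variances $n^2a^2$ and $n^2b^2$. Its correlation is $0$
for $(X,Y)$ and $r=uu'/(ab)$ for $(X,Y^\circ)$. By data processing, the
relative entropy in Theorem~\ref{thm:main} is at least
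\[
\frac{r^2}{1-r^2}+\frac12\log(1-r^2)>0
\]
for every $n$. We do not determine whether it stays bounded.
\end{remark}

\section{Proofs of the statements from Sections~\ref{sec:prelim}
and~\ref{sec:main}}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:Phi}]
Changing $P$ to $P'$ adds $\sum_{r\le n-x_0}(P'_r-P_r)$ to the input values.
This is a function of $x_0$ alone. Adding such a function to $F$ changes the
three sums in \eqref{eq:oct} by the same amount, so the output values change by
the same function. It cancels in the definitions of $\widehat h$ and $g$.

The input and output faces share four edges. Reading $F$ along them shows that
the first two boundaries of $\widehat h$ are $\mu$ and $\lambda$, and that
$\wt(g)=\wt(\gamma)+\wt(\gamma')$. The edge common to the two output faces
shows that the third boundary of $\widehat h$ is the top row of $g$. With (O2),
this gives \eqref{eq:weights}.

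Two of the three families of rhombus inequalities for $k_{P,\gamma}$ are the
interlacing inequalities for $\gamma$. The third holds once the gaps
$P_j-P_{j+1}$ are large enough. We are free to choose such a base, both when
running the recurrence forward and when running it backward. By (O1),
$(\gamma,\gamma')\mapsto(\widehat h,g)$ is therefore a bijection onto the
augmented hives, and by (O2) so is $\Phi$.

To compare measures, take $P=0$, so that $F$ vanishes on the edge
$x_2=x_3=0$. The other input values are related to $(\gamma,\gamma')$ by a
unitriangular linear map, and likewise the other output values to
$(\widehat h,g)$. The recurrence and the commutor consist of moves
$\xi\mapsto\varphi-\xi$ with $\varphi$ a function of the other coordinates.
Each move preserves Lebesgue measure, by Fubini's theorem. The commutor's moves
commute with adding a constant to all entries, so the normalization $h(0,0)=0$
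does not affect this.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
For $s>0$ and $z\in\R^n$, let $M_{s,z}=\sqrt s\,G+s\diag(z)$. The density of
its law with respect to that of $\sqrt s\,G$ is
$H\mapsto\exp(\langle z,\diag H\rangle-s|z|^2/2)$. This is a function of
$\Gamma(H)$, so by \eqref{eq:f} the minor process of $M_{s,z}$ has density
\[
p_{s,z}(\gamma)=f_s(\gamma^{(n)})
\exp\Bigl(\langle z,\wt(\gamma)\rangle-\frac s2|z|^2\Bigr).
\]

Take $s=nw^2$, $t=n(w')^2$ and $z=\theta d/\sqrt n$. Given $d$, the matrices
$X$ and $Y^\circ$ are independent. By the matching condition they have the laws
of $M_{s,z}$ and $M_{t,z}$, with the same $z$. By Proposition~\ref{prop:Phi},
the conditional density of $(h,g)=\Phi(\Gamma(X),\Gamma(Y^\circ))$ is
\begin{equation}\label{eq:key}
p_{s,z}(\gamma)\,p_{t,z}(\gamma')
=\frac{f_s(\lambda)f_t(\mu)}{f_{s+t}(\nu)}\;p_{s+t,z}(g)
\end{equation}
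outside the null set $V(\nu)=0$. The fraction depends on neither $g$ nor $d$.
Integrating $p_{s+t,z}(g)$ over $g\in\GT(\nu)$ gives the density of
$\spec(M_{s+t,z})$ at $\nu$. Averaging over $d$ as well, we find that $h$ has
density
\begin{equation}\label{eq:marginal}
\frac{f_s(\lambda)f_t(\mu)}{f_{s+t}(\nu)}\;\rho(\nu),
\end{equation}
where $\rho$ is the density of the spectrum of
$\sqrt n\,(\sqrt\sigma\,G+\delta D)$.

The matrix $G$ is unitarily invariant and independent of $\widetilde G$. So
replacing $D$ by its conjugate $\widetilde G$ does not change the law of this
spectrum. Since $\sqrt\sigma\,G+\delta\widetilde G$ has the law of $c_{**}G$,
we get $\rho(\nu)\propto V(\nu)^2e^{-|\nu|^2/(2nc_{**}^2)}$. Thus
\eqref{eq:marginal} is proportional to \eqref{eq:H} with parameters
$nA,nB,nC$, where
\[
A=w^2,\qquad B=(w')^2,\qquad
\frac1C=\frac1{c_{**}^2}-\frac1\sigma=-\frac{\theta^2}{1+\theta^2\sigma}.
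\]
If $\theta=0$, this is the right-angled case of Definition~\ref{def:H}. If
$\theta>0$, then $A+B+C=-\theta^{-2}$, and the three fractions in
\eqref{eq:raw} equal
\[
w^2+\theta^2w^4=a^2,\qquad (w')^2+\theta^2(w')^4=b^2,\qquad
\sigma+\theta^2\sigma^2=c_{**}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:c}]
Since $0\le uu'<ab$, the number $c_{**}^2$ lies in the stated interval. With
$\kappa=1+\theta^2\sigma$, we have
\[
c_{**}^2=\sigma\kappa,\qquad a^2-b^2=\bigl(w^2-(w')^2\bigr)\kappa,\qquad
c_{**}^2-a^2-b^2=2\theta^2w^2(w')^2.
\]
At $c=c_{**}$ the denominator in \eqref{eq:c} is therefore
$4w^2(w')^2\kappa^2$, and the quotient is $\theta^2\sigma^2=\delta^2$. For
uniqueness, put $y=c^2$, $K=a^2+b^2$ and $J=|a^2-b^2|<K$. The right side of
\eqref{eq:c} is
\[
2y\cdot\frac{y}{y+J}\cdot\frac{y-K}{y-J}.
\]
For $y\ge K$ the first two factors are positive and non-decreasing, and the
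third is nonnegative and strictly increasing. So there is at most one solution.
\end{proof}

\end{document}
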